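\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\PP}{\mathbf P}
\newcommand{\EE}{\mathbf E}
\newcommand{\QQ}{\mathbf Q}
\newcommand{\hP}{\hat{\mathbf P}}
\newcommand{\hE}{\hat{\mathbf E}}
\newcommand{\one}{\mathbf 1}
\newcommand{\LL}{\mathcal L}
\newcommand{\TT}{\mathbb T}
\newcommand{\eps}{\varepsilon}

\title{On Seneta--Heyde norming for a branching random walk with an oscillating spine}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the additive martingale $W_n$ of a branching random walk whose associated random walk oscillates. No domain of attraction is assumed. The derivative martingale is replaced by a sum $Z_n$ built from a renewal function. Whenever its limit $Z_\infty$ is non-trivial, $W_n/c_n\to Z_\infty$ in probability for suitable constants $c_n$. We give an integral test for non-triviality, which is necessary and sufficient in the stable case. When $Z_\infty=0$, a norming still exists if the associated walk has an exponential moment on the right. No subexponential moment suffices: there are examples in the boundary case, with finitely many children, that admit no norming at all.
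\end{abstract}

\maketitle

\section{Introduction}

A branching random walk on the line starts from one particle $\varnothing$ at the origin. Each particle has a finite or infinite family of children, whose displacements from it form an independent copy of a fixed point process. We write $V(x)$ for the position of a particle $x$, $|x|$ for its generation and $x_i$ for its ancestor in generation $i$. We always assume
\begin{equation}\label{H1}
\EE\sum_{|x|=1}e^{-V(x)}=1 .
\end{equation}
Let $(S_n)$ be the random walk with step law $\PP(S_1\in B)=\EE\sum_{|x|=1}e^{-V(x)}\one_{\{V(x)\in B\}}$. Our second standing assumption is that it oscillates:
\begin{equation}\label{H2}
\limsup_nS_n=\infty,\qquad\liminf_nS_n=-\infty\qquad\text{a.s.}
\end{equation}
This includes the boundary case of \cite{BK05}, where $S_1$ is centred and non-degenerate. The tree is then supercritical, and $\PP^*$ denotes $\PP$ conditioned on survival. The additive martingale
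\[
W_n:=\sum_{|x|=n}e^{-V(x)}
\]
tends to $0$ a.s. A \emph{Seneta--Heyde norming} is a sequence of constants $c_n$ such that $W_n/c_n$ has a finite limit which is positive on survival.

For a positive drift, and under some regularity of the offspring law, Biggins and Kyprianou \cite{BK97} found a norming without any $L\log L$ condition. In the boundary case, Hu and Shi \cite{HS} found the order of $W_n$ under exponential moments. To state the later results, put
\[
D_n:=\sum_{|x|=n}V(x)e^{-V(x)},\quad X:=\sum_{|x|=1}e^{-V(x)},\quad \widetilde X:=\sum_{|x|=1}V(x)_+e^{-V(x)},
\]
and consider the condition
\begin{equation}\label{LlogL}
\EE\big[X(\log_+X)^\alpha+\widetilde X(\log_+\widetilde X)^{\alpha-1}\big]<\infty .
\end{equation}

\medskip\noindent{\bf Theorem A} (\cite{BK04,Ai,Ch,AS}; see also \cite{BM19}). Let $S_1$ be centred with finite variance. Then $D_n$ has an a.s.\ limit $D_\infty$, which is non-trivial if and only if \eqref{LlogL} holds with $\alpha=2$. In that case $n^{1/2}W_n$ converges in probability to a positive multiple of $D_\infty$.

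\medskip\noindent{\bf Theorem B} (He, Liu and Zhang \cite{HLZ}). Let $S_1$ be centred, with $\PP(S_1\ge y)\sim cy^{-\alpha}$ and $\PP(S_1\le-y)=o(y^{-\alpha})$, where $1<\alpha<2$. Under \eqref{LlogL}, $D_n\to D_\infty>0$ $\PP^*$-a.s., and $n^{1/\alpha}W_n$ converges in probability to a positive multiple of $D_\infty$.

\medskip\noindent{\bf Theorem C} (Boutaud and Maillard \cite{BM20}). Let $S_n/a_n$ converge to a stable law of index $\alpha\in(0,2)\setminus\{1\}$ and positivity parameter $\rho\in(0,1)$. Put $X_n':=\sum_{|x|=n}V(x)_+^{\alpha(1-\rho)}e^{-V(x)}$ and assume
\begin{equation}\label{BM}
\EE\big[X(\log_+X)^\alpha+X_1'(\log_+X_1')^{\alpha\rho}\big]<\infty.
\end{equation}
Then $X_n'$ has a limit which is positive on survival, and $a_n^{\alpha(1-\rho)}W_n$ converges in probability to a positive multiple of it.

\medskip
Boutaud and Maillard conjectured that $\lim X_n'=0$ when \eqref{BM} fails. All three theorems need a stable or Gaussian limit for $S_n$ and an $L\log L$ condition. We examine how far both can be removed.

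Let $\tau:=\inf\{n:S_n<0\}$, $H:=-S_\tau$ and $q_n:=\PP(\tau>n)$. Let $R(y)$ be the mean number of strict descending ladder points of $S$ in $[-y,0]$, the origin included, with $R=0$ on $(-\infty,0)$. Let
\[
G(dy):=\sum_{n\ge0}\PP(S_n\in dy,\ \tau>n),\qquad K(y):=G([0,y]).
\]
We define
\[
Z_n:=\sum_{|x|=n}R(V(x))e^{-V(x)},\qquad \Gamma(y):=\sum_{|x|=1}R(y+V(x))e^{-y-V(x)},
\]
and
\[
I:=\int_{[0,\infty)}e^y\,\EE\big[\Gamma(y)\min\{1,\Gamma(y)\}\big]\,G(dy).
\]
Our results are the following.

\begin{theorem}\label{T1}
Assume \eqref{H1} and \eqref{H2}. Then $Z_n$ converges a.s.\ to a finite limit $Z_\infty$. Either $Z_\infty=0$ a.s., or $Z_\infty>0$ $\PP^*$-a.s.; in the second case we call $Z_\infty$ non-trivial.

{\rm(i)} If $I<\infty$, then $Z_\infty$ is non-trivial.

{\rm(ii)} The converse holds provided that
\begin{equation}\label{PI}
\limsup_{y\to\infty}K(\eps y)/K(y)<1/2\quad\text{for some }\eps>0.
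\end{equation}

{\rm(iii)} If $\EE H<\infty$ and $K(y)\asymp y^{\alpha-1}$ for some $\alpha\in(1,2]$, then $D_n\to\EE(H)Z_\infty$ a.s., and this limit is non-trivial if and only if \eqref{LlogL} holds.
\end{theorem}

\begin{theorem}\label{T2}
Assume \eqref{H1} and \eqref{H2}.

{\rm(i)} If $Z_\infty$ is non-trivial, there are constants $c_n>0$ with $c_{n+1}/c_n\to1$ such that
\[
W_n/c_n\to Z_\infty\quad\text{in probability}.
\]

{\rm(ii)} If $(q_n)$ is regularly varying with index larger than $-1$, then $W_n/q_n\to Z_\infty$ in probability, whether or not $Z_\infty$ is trivial.
\end{theorem}

\begin{theorem}\label{T3}
Assume \eqref{H1}, \eqref{H2} and $\EE\sum_{|x|=1}e^{-\theta V(x)}<\infty$ for some $\theta\in(0,1)$. Then there are constants $c_n>0$ such that $W_n/c_n$ converges in probability to a finite limit which is positive $\PP^*$-a.s.
\end{theorem}

The extra hypothesis here says that $\EE e^{(1-\theta)S_1}<\infty$. It is natural to hope that a norming always exists in the boundary case. This is false, and the exponential moment cannot be replaced by any subexponential one.

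\begin{theorem}\label{T4}
Let $\Phi:[0,\infty)\to[1,\infty)$ be non-decreasing with $\log\Phi(y)=o(y)$. There is a branching random walk satisfying \eqref{H1} and \eqref{H2}, with a.s.\ finite families, $S_1\ge-1$, $\EE S_1=0$ and $\EE\Phi(|S_1|)<\infty$, such that for no constants $c_n>0$ does $W_n/c_n$ converge in law to a finite limit that is not a.s.\ zero. Moreover, the equation
\begin{equation}\label{FP}
\psi(t)=\EE\prod_{|x|=1}\psi(te^{-V(x)})
\end{equation}
is then solved by the Laplace transforms of two laws on $[0,\infty)$, both different from $\delta_0$, which are not rescalings of each other.
\end{theorem}

\noindent{\bf Remarks.} (1) The hypothesis of Theorem \ref{T2}(ii) follows from Spitzer's condition $n^{-1}\sum_{k\le n}\PP(S_k\ge0)\to\rho$ with $\rho>0$; see \cite[\S8.9]{BGT}. It holds for every symmetric walk. It also holds whenever $S_n/a_n$ converges to a stable law charging both half-lines, with any $\alpha\in(0,2]$. In the latter case $K$ is regularly varying with index $\alpha\rho$, so \eqref{PI} holds and $I<\infty$ is the exact condition.

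(2) The hypotheses of Theorem \ref{T1}(iii) are the ladder height properties used in \cite{HLZ}. Under them, \eqref{LlogL} is necessary and the conjecture of \cite{BM20} is true. In general the conjecture is false. Indeed, every oscillating walk is the associated walk of a model with $I<\infty$ (end of Section 4). If $S_1$ is symmetric $\alpha$-stable, then $R(y)\sim cy^{\alpha/2}$, so in that model $\lim X'_n=Z_\infty/c$ is non-trivial. Yet $\EE[X(\log_+X)^\alpha]\ge\EE[(-S_1)_+^\alpha]=\infty$.

(3) Without \eqref{PI}, Proposition \ref{P41} still gives a necessary and sufficient condition, but as a random series, not an integral test. We do not claim that $c_n\sim q_n$ outside Theorem \ref{T2}(ii).

\medskip
The proof of Theorem \ref{T2}(i) uses no local estimate for the walk. It is a branching version of the argument of Bertoin and Doney \cite{BD} for $\PP_a(\tau>n)/q_n\to R(a)$: cut paths at their minimum, obtain a lower bound by monotonicity in time, and check that this bound already accounts for the whole mean. Section 4 builds on the spinal method of \cite{BK04} and \cite{Ch}. Section 7 follows the Laplace transform scheme of \cite{BK97} and relies on a uniqueness theorem from \cite{ABM}.

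\section{The associated random walk}

Under $\PP_a$ the walk and the branching random walk start from $a$. Constants $c,C$ may change from line to line. The many-to-one formula reads
\[
\EE\sum_{|x|=n}e^{-V(x)}h(V(x_1),\dots,V(x_n))=\EE h(S_1,\dots,S_n),\qquad h\ge0.
\]
If $\EE e^{\lambda S_1}\le1$ for some $\lambda\ne0$, then $e^{\lambda S_n}$ is a positive supermartingale, contrary to \eqref{H2}. Hence
\begin{equation}\label{m}
m(\lambda):=\EE\sum_{|x|=1}e^{-\lambda V(x)}>1\quad\text{for all }\lambda\ne1.
\end{equation}
In particular the extinction probability $p_{\rm ext}$ is less than $1$.

Write $R(y)=U([0,y])$, where $U$ is the renewal measure of $H$. By duality, $G$ is the renewal measure of the weak ascending ladder heights. Thus $R$ and $K$ are non-decreasing, at least $1$, subadditive on $[0,\infty)$ and $O(1+y)$. Also $R(0)=1$, and $\EE_aR(S_1)=R(a)$ for $a\ge0$ (see \cite{Ta}). Put
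\[
B_n(a):=\sum_{k<n}\PP_a(\tau>k),\qquad B_n:=B_n(0),\qquad M:=-S_1.
\]

\begin{lemma}\label{L21}
For $a,s\ge0$ and $h\ge0$,
\begin{gather}
\sum_{k\ge0}\EE_a[h(S_k);\tau>k]=\int_{[0,a]}U(dz)\int G(dy)\,h(a-z+y),\label{green}\\
B_n(a)\le R(a)B_n,\label{wald}\\
\EE[K(M);M>s]\le4/R(s),\qquad \EE[MK(M);M>0]\le4\EE H.\label{jump}
\end{gather}
\end{lemma}

\begin{proof}
Cutting a path at the first time it attains its minimum gives \eqref{green}, a classical formula also used in \cite{BM19}. The same cut gives $\PP_a(\tau>k)=\sum_{i\le k}u_iq_{k-i}$ with $u_i\ge0$ and $\sum_iu_i=R(a)$, whence \eqref{wald}.

Conditioning on the last step before $\tau$, we get
\[
\PP(H>s)=\EE\, G([0,M-s))\ge\tfrac12\EE[K(M);M>2s].
\]
Integration in $s$ gives the second bound in \eqref{jump}. The first follows since $1=\int_{[0,s]}\PP(H>s-z)U(dz)\ge R(s)\PP(H>s)$ and $R(2s)\le2R(s)$.
\end{proof}

\section{Truncated martingale and change of measure}

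Let $(\mathcal F_n)$ be the natural filtration and $\underline V(x):=\min_{i\le|x|}V(x_i)$. Set
\[
W_n^+:=\sum_{|x|=n}e^{-V(x)}\one_{\{\underline V(x)\ge0\}},\qquad
Z_n^+:=\sum_{|x|=n}R(V(x))e^{-V(x)}\one_{\{\underline V(x)\ge0\}}.
\]
Then $W_n^+$ is a supermartingale with $\EE W_n^+=q_n$. Under $\PP_a$, $a\ge0$, the process $Z_n^+$ is a martingale with mean $R(a)e^{-a}$. Let $Z^+:=\limsup Z_n^+$ and $\mu:=\EE Z^+\le1$. A subscript $x$, as in $Z_x^+$ or $W^+_{n,x}$, means that the quantity is computed in the subtree rooted at $x$, translated so that $x$ is at the origin.

We recall two spinal decompositions. Under the measure $\QQ$ of Lyons \cite{Ly} there is a distinguished ray $(w_k)$. The family of $w_k$ has its law biased by $X$, and $w_{k+1}$ is chosen in it with weights $e^{-V}$. The other children, called brothers, start ordinary branching random walks. The marginal of $\QQ$ on $\mathcal F_n$ is $W_n\cdot\PP$. The process $V(w_k)$ is distributed as $S_k$, and we denote it by $S_k$. Since $\limsup W_n\ge\limsup e^{-S_n}=\infty$ $\QQ$-a.s., we have $W_n\to0$ $\PP$-a.s. It follows that a.s.\ each half-line $(-\infty,a]$ contains finitely many particles of the whole tree.

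Let $\mathcal G_n$ be generated by $\mathcal F_n$ and $w_0,\dots,w_n$. Following \cite{BK04}, let $\hP_a$ have density $R(S_n)\one_{\{\tau>n\}}/R(a)$ on $\mathcal G_n$ with respect to $\QQ_a$. Under $\hP_a$, the family of a spine particle at $y$ is biased by $\Gamma(y)$, and the next spine particle is chosen with weights $R(V)e^{-V}$. The marginal on $\mathcal F_n$ is $e^aR(a)^{-1}Z_n^+\cdot\PP_a$. So $Z_n^+$ converges in $(0,\infty]$ under $\hP_a$, and the Lebesgue decomposition gives
\begin{equation}\label{leb}
\hP_a(Z^+\le A)=\frac{e^a}{R(a)}\EE_a[Z^+;Z^+\le A],\qquad A<\infty.
\end{equation}
In particular $\mu=\hP(Z^+<\infty)$. We also have $\hE\sum_kh(S_k)=\int hR\,dG$.

Finally, put $\chi(s):=s\min\{1,s\}$ and, for $y\ge0$,
\[
g(y):=e^y\EE\chi(\Gamma(y)),\qquad f(y):=g(y)/R(y)\le1 .
\]
Let $\Gamma_k$ be the sum of $R(V)e^{-V}$ over the children of $w_k$. Then
\begin{equation}\label{f}
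\hE[\min\{1,\Gamma_k\}\mid\mathcal G_k]=f(S_k),\qquad \hE\sum_kf(S_k)=\int g\,dG=I.
\end{equation}

\section{Proof of Theorem \ref{T1}}

\noindent{\bf Part 1: convergence and dichotomy.} Let $\LL$ be the set of particles $x$ with $V(x)<V(x_i)$ for all $i<|x|$. It contains the root and is a.s.\ finite. Sorting particles by the ancestor at which their path first attains its minimum gives
\begin{equation}\label{dec}
W_n=\sum_{x\in\LL,\,|x|\le n}e^{-V(x)}W^+_{n-|x|,x}.
\end{equation}
We have $|R(y+v)-R(y)|\le R(|v|)$ for all real $y,v$, and $W_n\to0$. The same sorting therefore shows that a.s.
\begin{equation}\label{decZ}
Z_n\to Z_\infty:=\sum_{x\in\LL}e^{-V(x)}Z_x^+ .
\end{equation}
Under $\PP_a$ it shows that $Z^+$ equals the same sum restricted to $V(x)\ge0$. Hence $\EE_aZ^+=\mu R(a)e^{-a}$.

Fatou's lemma now gives $\EE[Z^+\mid\mathcal F_k]\ge\mu Z_k^+$. Both sides have mean $\mu$, so they are equal. Letting $k\to\infty$ yields $Z^+=\mu Z^+$, so $\mu\in\{0,1\}$.

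If $\mu=0$, then $Z_\infty=0$ by \eqref{decZ}. If $\mu=1$, then $s:=\PP(Z_\infty=0)<1$. By Fatou's lemma, $Z_\infty\ge\sum_{|x|=1}e^{-V(x)}Z_{\infty,x}$. Thus the offspring generating function is at least $s$ at the point $s$, which forces $s\le p_{\rm ext}$. So $Z_\infty$ is non-trivial exactly when $\mu=1$.

\medskip\noindent{\bf Part 2: the integral test.} Assertion (i) follows from \eqref{f} and the next proposition.

\begin{proposition}\label{P41}
Under \eqref{H1} and \eqref{H2} the following are equivalent: {\rm(a)} $\mu=1$; {\rm(b)} $\sum_k\Gamma_k<\infty$ $\hP$-a.s.; {\rm(c)} $\sum_kf(S_k)<\infty$ $\hP$-a.s.
\end{proposition}

\begin{proof}
By \eqref{f} and the conditional Borel--Cantelli lemma, (b) and (c) are equivalent. Let $\mathcal H$ be generated by the spine and the positions of its brothers. For $n\ge1$ we have $\hE[Z_n^+\mid\mathcal H]\le\sum_{k<n}\Gamma_k$. So (b) implies $Z^+<\infty$ $\hP$-a.s., which is (a).

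Assume (a). Put $u(y):=\EE_y[1-e^{-Z^+}]$ for $y\ge0$, and $u(y):=0$ for $y<0$. Almost surely under $\hP$,
\[
0<\hE[e^{-Z^+}\mid\mathcal H]\le\prod_{z\text{ brother}}\big(1-u(V(z))\big).
\]
Also $\hE\sum_ku(S_k)\le\int R(y)^2e^{-y}G(dy)<\infty$. Therefore
\begin{equation}\label{sumu}
\sum_k\ \sum_{z\text{ child of }w_k}u(V(z))<\infty\qquad\hP\text{-a.s.}
\end{equation}

Fix $A>0$. Let $c_A:=(1-e^{-A})/(2A)$ and $T:=\{y\ge0:u(y)\ge c_AR(y)e^{-y}\}$. By \eqref{leb}, $y\in T$ as soon as $\hP_y(Z^+\le A)\ge1/2$. The descendants of $w_k$ contribute at most $Z^+$, so
\[
\hP_{S_k}(Z^+\le A)\ge\hP(Z^+\le A\mid\mathcal G_k)\to\one_{\{Z^+\le A\}}.
\]
Thus, on $\{Z^+\le A\}$, we have $S_k\in T$ for all large $k$.

Given $\mathcal G_k$ and the family of $w_k$, the probability that $S_{k+1}\notin T$ is the fraction of $\Gamma_k$ carried by children outside $T$. By the conditional Borel--Cantelli lemma, these fractions are summable on $\{Z^+\le A\}$. For large $k$, then, $\Gamma_k$ is at most $2/c_A$ times the $k$th term of \eqref{sumu}. Letting $A\to\infty$ gives (b).
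\end{proof}

Since $g$ need not be monotone, the converse requires the following estimate. For $0\le a\le t$, let
\[
J_t(a):=\int_{[0,t-a]}g(a+y)\,G(dy),\qquad I_t:=J_t(0)<\infty.
\]

\begin{lemma}\label{L42}
Under \eqref{PI}, $J_t(a)\le C(1+I_t)$, with $C$ independent of $a$ and $t$.
\end{lemma}

\begin{proof}
Choose $\eps\in(0,1/2)$ and $a_0>0$ with $K(2\eps a)\le K(a)/2$ for $a\ge a_0$. Put $v(y):=y-a$ if $y\ge2a$, and $v(y):=\eps a$ otherwise. Write $\Gamma(a+y)=\Gamma'+\Gamma''$, where $\Gamma''$ collects the children with $V(x)<-v(y)$. We use
\[
\chi(\Gamma'+\Gamma'')\le4\chi(\Gamma')+2\Gamma'',\qquad\chi(bs)\le b\max\{1,b\}\chi(s).
\]

First, $e^{a+y}\EE\Gamma''=\EE[R(a+y-M);M>v(y)]$. If $M>v(y)$, then $M>\eps a$, $y\le2M/\eps$ and $a+y-M\le3a$. By \eqref{jump} and subadditivity,
\[
\int e^{a+y}\EE\Gamma''\,G(dy)\le R(3a)\,\EE[K(2M/\eps);M>\eps a]\le C.
\]

Next let $y\ge2a$. The children in $\Gamma'$ satisfy $y+V(x)\ge a$, so $\Gamma'\le2e^{-a}\Gamma(y)$. Hence $e^{a+y}\EE\chi(\Gamma')\le4g(y)$, and the integral of this bound over $[0,t]$ is $4I_t$.

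Finally let $y<2a$. If $a<a_0$, this range contributes at most $K(2a_0)R(3a_0)$ to $J_t(a)$, because $g\le R$. If $a\ge a_0$, take any $y'\in(2\eps a,a]$. The children in $\Gamma'$ satisfy $y'+V(x)\ge\eps a$, so $R(a+y+V(x))\le CR(y'+V(x))$. Hence $\Gamma'\le Ce^{y'-a-y}\Gamma(y')$ and $e^{a+y}\EE\chi(\Gamma')\le Cg(y')$. Since $G((2\eps a,a])\ge K(a)/2$, the infimum of $g(y')$ is at most $2I_t/K(a)$. The integral over $y<2a$ is thus at most $CI_tK(2a)/K(a)\le CI_t$.
\end{proof}

Assume \eqref{PI} and $I=\infty$. Let $F_t:=\sum_kf(S_k)\one_{\{S_k\le t\}}$. Then $\hE F_t=I_t\to\infty$. By \eqref{green} and Lemma \ref{L42}, $\hE_aF_t\le C(1+I_t)$ for all $a\ge0$. The Markov property gives $\hE F_t^2\le2CI_t(1+I_t)$. By the Paley--Zygmund inequality, $\hP(F_t\ge I_t/2)$ stays bounded away from $0$. So (c) of Proposition \ref{P41} fails, and (ii) is proved.

\medskip\noindent{\bf Part 3: the moment condition.} Under the hypotheses of (iii), \eqref{PI} holds and $R(y)\sim y/\EE H$. Since $\min_{|x|=n}V(x)\to\infty$, we get $D_n\to\EE(H)Z_\infty$. Also $\EE\widetilde X<\infty$, because $\EE R(S_1)=1$. It remains to show that $I<\infty$ is equivalent to \eqref{LlogL}.

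Let $\ell:=\log_+(X+\widetilde X)$. We have $e^y\Gamma(y)\le C((1+y)X+\widetilde X)$, and so $\min\{1,\Gamma(y)\}\le\one_{\{y\le4\ell\}}+Ce^{-y/4}$. Therefore
\[
I\le C+C\,\EE[X\ell^\alpha+\widetilde X\ell^{\alpha-1}].
\]
This is finite under \eqref{LlogL}, as in \cite[Lemma 4.1]{HLZ}. For the first term, separate the cases $\widetilde X\le X^2$ and $\widetilde X>X^2$. For the second, bound both variables by their maximum.

Conversely, let $I<\infty$. From $\Gamma(y)\ge ce^{-y}\widetilde X$ we get $g(y)\ge c\,\EE[\widetilde X;\widetilde X\ge e^y]$. Hence $\EE[\widetilde XK(\log_+\widetilde X)]<\infty$.

Let $X_y$ be the part of $X$ coming from children with $V(x)\ge-y/2$. Then $g(y)\ge R(y/2)\EE[X_y;X_y\ge e^y]$. Separating the cases $X_y\ge X/2$ and $X_y<X/2$, we find
\[
R(y)\EE[X;X\ge2e^y]\le4g(y)+2R(y)\PP(M>y/2).
\]
The right side is $G$-integrable by \eqref{jump}. As $\int_{[0,y]}R\,dG\ge cy^\alpha$, we obtain $\EE[X(\log_+X)^\alpha]<\infty$. \qed

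\medskip
For Remark (2), take any oscillating walk and let the offspring be a Poisson process with intensity $e^v\PP(S_1\in dv)$. With $h(y):=R(y)^2e^{-y}$ we have $g(y)\le e^y\EE\Gamma(y)^2=h(y)+\EE h(y+S_1)$. Hence $I\le2\int h\,dG<\infty$.

\section{Convergence in probability of $W_n^+/c_n$}

In this section we assume $\mu=1$. The aim is the following result.

\begin{proposition}\label{P51}
There are constants $c_n>0$, with $c_n\le q_n$ and $c_{n+1}/c_n\to1$, such that $W_n^+/c_n\to Z^+$ in probability.
\end{proposition}

Let $\LL_k$ be the set of particles $x$ with $|x|\ge k$, $\underline V(x)\ge0$, and $V(x)<V(x_i)$ for $k\le i<|x|$. Cut each path at the first time, from $k$ on, at which it attains its minimum over the times from $k$ on. For $n\ge k$ this gives
\begin{equation}\label{deck}
W_n^+=\sum_{x\in\LL_k,\,|x|\le n}e^{-V(x)}W^+_{n-|x|,x},\qquad Z^+=\sum_{x\in\LL_k}e^{-V(x)}Z_x^+ .
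\end{equation}
In the second identity, ``$\ge$'' follows from the monotonicity of $R$ and Fatou's lemma. Equality holds because
\begin{equation}\label{mass}
\EE\sum_{x\in\LL_k}e^{-V(x)}=\EE[R(S_k);\tau>k]=1 .
\end{equation}

Call a random variable \emph{killed} if it depends only on the families of the particles $z$ with $\underline V(z)\ge0$. Both $W_n^+$ and $Z^+$ are killed.

\begin{lemma}\label{L52}
There are numbers $\sigma_k>0$, tending to $0$, such that for all killed variables $\xi^0,\xi^1,\dots$ with values in $[0,b]$,
\[
\EE\Big|\sum_{x\in\LL_k}e^{-V(x)}\big(\xi^{|x|}_x-\EE\xi^{|x|}\big)\Big|\le b\sigma_k .
\]
\end{lemma}

\begin{proof}
Take $x\ne x'$ with $|x|\le|x'|$. On the event $\{x,x'\in\LL_k\}\in\mathcal F_{|x'|}$, either $x'$ does not descend from $x$, or $V(x')<V(x)$. In both cases $\xi^{|x|}_x$ does not involve the offspring of $x'$ or any later descendant of $x'$. The terms of the sum are therefore orthogonal. Its second moment is at most $b^2\sigma_k^2$, where
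\[
\sigma_k^2:=\EE\sum_{x\in\LL_k}e^{-2V(x)}=\EE\Big[\int_{[0,S_k]}e^{z-S_k}U(dz);\tau>k\Big]\le Cq_k\to0 .
\]
The last bound holds because $U$ gives mass at most $R(1)$ to each unit interval.
\end{proof}

\begin{proof}[Proof of Proposition \ref{P51}]
Apply Lemma \ref{L52} to $Z^+\wedge b$ and use \eqref{deck} and \eqref{mass}. We get
\[
\EE\Big|Z^+-\sum_{x\in\LL_k}e^{-V(x)}\Big|\le2\EE(Z^+-b)_++b\sigma_k .
\]
So the left side tends to $0$ as $k\to\infty$. With $\Lambda_{k,n}:=\sum_{x\in\LL_k,|x|\le n}e^{-V(x)}$, it follows that
\[
\delta_n:=\min_{k\le n}\big(\EE|Z^+-\Lambda_{k,n}|+\sigma_k\big)\to0 .
\]

Now apply Lemma \ref{L52} with $\xi^i=W^+_{n-i}\wedge b$ for $i\le n$ and $\xi^i=0$ for $i>n$. Since $W_n^+\wedge b$ is a supermartingale, $\EE\xi^i\ge\EE[W_n^+\wedge b]$ for $i\le n$. Together with \eqref{deck}, this gives the key inequality
\begin{equation}\label{key}
\EE\Big(\EE[W_n^+\wedge b]\,Z^+-W_n^+\Big)_+\le b\,\delta_n\qquad\text{for all }b>0 .
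\end{equation}

The function $b\mapsto\EE[W_n^+\wedge b]/b$ is continuous. It tends to $\PP(W_n^+>0)\ge\PP(Z^+>0)>0$ as $b\to0$, and to $0$ as $b\to\infty$. For large $n$ we can therefore choose $b_n$ such that
\[
c_n:=\EE[W_n^+\wedge b_n]=b_n\sqrt{\delta_n}.
\]
Clearly $c_n\le q_n$; for the remaining $n$ put $c_n:=q_n$. The variable $Y_n:=\min\{W_n^+/c_n,\delta_n^{-1/2}\}$ has mean $1$, and by \eqref{key},
\[
\EE(Z^+-Y_n)_+\le\sqrt{\delta_n}+\EE(Z^+-\delta_n^{-1/2})_+\to0 .
\]
As $\EE Z^+=1$ too, $Y_n\to Z^+$ in $L^1$. Hence $W_n^+/c_n\to Z^+$ in probability.

It remains to compare $c_{n-1}$ and $c_n$. By Jensen's inequality, $\EE e^{-W_{n-1}^+/c_n}\le\EE e^{-W_n^+/c_n}$. The Laplace transform of $Z^+$ is strictly decreasing, so $\liminf c_{n-1}/c_n\ge1$. Suppose that $c_{n-1}/c_n\ge r>1$ along a subsequence. Along it, $\liminf c_{n-j}/c_n\ge r$ for every $j\ge1$. Divide the first identity in \eqref{deck}, with $k=1$, by $c_n$, and pass to the limit in finitely many terms. This gives $Z^+\ge r\sum_{x\in\LL_1}e^{-V(x)}Z_x^+=rZ^+$, a contradiction.
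\end{proof}

\section{Proof of Theorem \ref{T2}}

Part (i) follows from Proposition \ref{P51}, \eqref{dec} and \eqref{decZ}, because $\LL$ is finite. For part (ii) we use a lemma that needs no regular variation.

\begin{lemma}\label{L61}
If $\mu=1$ and $T_n:=\sum_{k<n}W_k^+$, then $(T_n/B_n)$ is uniformly integrable.
\end{lemma}

\begin{proof}
Let $\QQ^{k}$ agree with $\QQ$ up to generation $k$, after which all particles reproduce as under $\PP$. Then
\[
\EE[T_n;T_n>AB_n]=\sum_{k<n}\QQ^k(\tau>k,\ T_n>AB_n).
\]
By \eqref{wald}, a particle at $y\ge0$ that reproduces as under $\PP$ contributes at most $B_nR(y)e^{-y}$ to the mean of $T_n$, its descendants included. So on $\{\tau>k\}$, the $\QQ^k$-mean of $T_n$ given the spine and its brothers is at most $B_n(1+\sum_{i<k}\Gamma_i)$.

Let $\zeta:=\inf\{k:\sum_{i<k}\Gamma_i>A'\}$. By Markov's inequality, the events $\{\zeta>k\}$ contribute at most $B_n(1+A')/A$ in total. The rest is bounded by
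\[
\sum_{k<n}\QQ(\zeta\le k<\tau)\le\EE_\QQ[B_n(S_\zeta);\zeta<\tau]\le B_n\hP(\zeta<\infty).
\]
By Proposition \ref{P41}, the last probability tends to $0$ as $A'\to\infty$.
\end{proof}

Let $q_n$ be regularly varying with index $\rho-1>-1$, so that $B_n\sim nq_n/\rho$.

Suppose first that $\mu=0$. By \eqref{wald}, $\PP_a(\tau>n)\le B_n(a)/n\le CR(a)q_n$. Hence $\EE[W_n^+\mid\mathcal F_k]\le Cq_{n-k}Z_k^+$. Since $q_{n-k}\sim q_n$ and $Z_k^+\to0$, we get $W_n^+/q_n\to0$ in probability. By \eqref{dec}, the same holds for $W_n/q_n$.

Suppose now that $\mu=1$. We must show that $c_n\sim q_n$. Fix $\eta>0$, and let $\overline W_n$ be the average of $W_k^+$ over $n\le k<(1+\eta)n$. By Lemma \ref{L61}, $\overline W_n/q_n$ is uniformly integrable, and the lower limit of its mean is at least $(1+\eta)^{\rho-1}$. Since $\EE[\overline W_n\mid\mathcal F_n]\le W_n^+$, Jensen's inequality gives
\[
\EE[(W_n^+/q_n)\wedge A]\ge\EE[(\overline W_n/q_n)\wedge A].
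\]
If $c_n/q_n\to r\in[0,1]$ along a subsequence, the left side tends to $\EE[rZ^+\wedge A]\le r$. Letting $A\to\infty$ and then $\eta\to0$ gives $r=1$. \qed

\section{Proof of Theorem \ref{T3}}

Put $\varphi_n(t):=\EE e^{-tW_n}$ and $p:=\PP(S_1\ge0)>0$. The following lemma needs only \eqref{H1} and \eqref{H2}. Its proof inserts one extra step into the spine, in the spirit of the ratio limit argument of Kingman and Orey \cite{KO}.

\begin{lemma}\label{L71}
For $n\ge1$, $t\ge0$ and $0<\eps\le1/2$,
\[
0\le\varphi_{n+1}(t)-\varphi_n(t)\le\frac2p\big(\eps+te^{-2\eps^2n}\big).
\]
\end{lemma}

\begin{proof}
The first inequality is Jensen's. For the second, let $\omega_k$ record the $k$th step of the spine under $\QQ$ and the displacements of the brothers of $w_k$. The $\omega_k$ are i.i.d. Fix $t$ and put
\[
\Pi_j(y,\omega):=\prod_v\varphi_j(te^{-y-v}),\qquad h_j(y):=1-\EE_\QQ\Pi_j(y,\omega_1),
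\]
where $v$ runs over the displacements of the brothers in $\omega$. The function $\Pi_j(y,\omega)$ is non-decreasing in $j$ and in $y$. We have
\[
\gamma_n:=-\varphi_n'(t)=\EE_\QQ e^{-tW_n}=\EE_\QQ\Xi_n,\qquad
\Xi_n:=e^{-te^{-S_n}}\prod_{k=1}^n\Pi_{n-k}(S_{k-1},\omega_k).
\]

Let $k\le n$, and suppose that the $k$th step is non-negative. By monotonicity, $\Xi_{n+1}$ is at least $\Pi_{n-k}(S_{k-1},\omega_k)$ times the value of $\Xi_n$ at the sequence with $\omega_k$ deleted. Integrate over $\omega_k$ and sum over $k\le n$. This gives
\begin{equation}\label{ins}
\EE_\QQ[\Xi_{n+1}\nu_n]\ge\EE_\QQ[\Xi_n(pn-\Sigma_n)],\qquad\Sigma_n:=\sum_{k=1}^nh_{n-k}(S_{k-1}),
\end{equation}
where $\nu_n$ is the number of non-negative steps among the first $n$.

Since $(1-h)e^h\le1$, successive conditioning gives $\EE_\QQ[\Xi_ne^{\Sigma_n}]\le1$. As $\Sigma_n\le n$, we deduce $\EE_\QQ[\Xi_n\Sigma_n]\le\eps n\gamma_n+ne^{-\eps n}$. By Hoeffding's inequality, the left side of \eqref{ins} is at most $(p+\eps)n\gamma_{n+1}+ne^{-2\eps^2n}$. Thus
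\[
(p+\eps)\gamma_{n+1}\ge(p-\eps)\gamma_n-2e^{-2\eps^2n}.
\]
Integration over $[0,t]$ completes the proof.
\end{proof}

We shall use two published results.

First, let $\mathcal N_k(a)$ be the number of particles in generation $k$ with $V(x)\le ak$. By Biggins \cite{Bi}, if $\inf_{\lambda\ge0}e^{\lambda a}m(\lambda)>1$, then $\mathcal N_k(a)^{1/k}$ converges $\PP^*$-a.s.\ to this infimum. For small $a>0$ the infimum exceeds $e^{\theta a}$. Indeed, fix $\theta'\in(\theta,1)$. By \eqref{m} and convexity, $e^{\lambda a}m(\lambda)$ is at least $m(\theta')>1$ for $\lambda\le\theta'$, and at least $e^{\theta'a}$ for $\lambda\ge\theta'$. So for every small $a>0$,
\begin{equation}\label{count}
\PP\big(\mathcal N_k(a)<e^{\theta ak}\big)\to p_{\rm ext}.
\end{equation}

Second, suppose that $m(1)=1<m(\lambda)$ for $\lambda\in[0,1)$, and that $m(\theta)<\infty$ for some $\theta \in [0,1)$. Let $\psi$ be the Laplace transform of a law on $[0,\infty)$ other than $\delta_0$, and suppose that it solves \eqref{FP}. By \cite[Theorem 3.1]{ABM}, $\psi$ is unique up to a rescaling of its argument, and $(1-\psi(t))/t$ is slowly varying at $0$.

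\medskip
Fix $s\in(p_{\rm ext},1)$. Define $c_n$ by $\varphi_n(1/c_n)=s$, and let $\psi_n(t):=\varphi_n(t/c_n)$. Since $W_n\ge e^{-an}\mathcal N_n(a)$, \eqref{count} shows that $\varphi_n(e^{an})\to p_{\rm ext}$ for every small $a>0$. Hence $c_n\ge e^{-o(n)}$. Lemma \ref{L71} then gives
\begin{equation}\label{ratio}
\varphi_{n+1}(t/c_n)-\psi_n(t)\to0\qquad(t\ge0).
\end{equation}

Next, for a fixed small $a$ and all $n,k$,
\[
s\le\varphi_{n+k}(1/c_n)=\EE\prod_{|x|=k}\psi_n(e^{-V(x)})\le\PP\big(\mathcal N_k(a)<e^{\theta ak}\big)+\psi_n(e^{-ak})^{e^{\theta ak}} .
\]
By \eqref{count}, the last term is at least $(s-p_{\rm ext})/2$ for large $k$, uniformly in $n$. Consequently
\begin{equation}\label{potter}
1-\psi_n(t)\le Ct^\theta\qquad\text{for all }n\text{ and }t\ge0.
\end{equation}
In particular, $(W_n/c_n)$ is tight.

Let $\psi$ be a subsequential limit of $\psi_n$. Since $\sum_{|x|=1}e^{-\theta V(x)}<\infty$ a.s., \eqref{potter} allows us to pass to the limit in $\varphi_{n+1}(t/c_n)=\EE\prod_{|x|=1}\psi_n(te^{-V(x)})$. By \eqref{ratio}, $\psi$ solves \eqref{FP}. As $\psi(1)=s$, the limit is unique, and so $\psi_n\to\psi$. Since $\psi$ is strictly decreasing, \eqref{ratio} now gives $c_{n+1}/c_n\to1$.

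The products $\mathcal M_k(t):=\prod_{|x|=k}\psi(te^{-V(x)})$ form bounded martingales. Write $e^{-\Delta}$ for the limit of $\mathcal M_k(1)$. Slow variation and $\min_{|x|=k}V(x)\to\infty$ give $\mathcal M_k(t)\to e^{-t\Delta}$. Thus $\Delta$ has Laplace transform $\psi$ and is finite. By \eqref{FP}, $\PP(\Delta=0)<1$ is a fixed point of the offspring generating function. It therefore equals $p_{\rm ext}$, and $\Delta>0$ $\PP^*$-a.s.

Finally, by \eqref{potter} again,
\[
\EE[e^{-W_n/c_n}\mid\mathcal F_k]=\prod_{|x|=k}\psi_{n-k}\big(e^{-V(x)}c_{n-k}/c_n\big)\to\mathcal M_k(1)\quad\text{a.s.}
\]
Letting $k\to\infty$ afterwards, we get $\EE[e^{-W_n/c_n}e^{-\Delta}]\to\psi(2)$. Hence $\EE(e^{-W_n/c_n}-e^{-\Delta})^2\to0$. \qed

\section{Proof of Theorem \ref{T4}}

We build a model in which $W_n$ is carried, at a sequence of times $n_j$, by particles that have made a long jump of ``rank'' $j$. Such jumps will be made essentially only by descendants of jumps of rank $j-2$. The odd and the even ranks then produce different limits.

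\medskip\noindent{\bf Part 1: the model.} We may assume $\Phi(y)\ge y$. A family consists of the following independent parts.
\begin{itemize}
\item Rank $0$: Poisson numbers of children at displacements $1$ and $-1$, with means $ea_+$ and $a_-/e$.
\item A \emph{burst} of rank $j\ge1$: with probability $\kappa_j/N_j$, there are $N_j$ children at displacement $0$.
\item A \emph{leap} of rank $j\ge1$: with probability $\pi_j$, there are $L_j$ children at displacement $M_j$. We write $p_j:=\pi_jL_je^{-M_j}$.
\end{itemize}
Set $\kappa_1:=1/100$, $\pi_1:=1$, $\pi_2:=1/2$ and $\pi_{j+2}:=1/N_j$. Let $\delta\in(0,1)$ be a small number, fixed at the end. In this section, constants $C$ are absolute.

Suppose that $\kappa_j$ and the parameters of ranks $1,\dots,j-1$ have been chosen. Put
\[
\eta_j:=\delta2^{-j}\kappa_j\prod_{i<j}p_i,\qquad m_j:=4+\sum_{i<j}(1+L_i).
\]
For an integer $n_j$, define
\[
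p_j:=e^{-\kappa_jn_j/2},\quad\kappa_{j+1}:=\eta_j/n_j,\quad s_j:=\lceil n_j/\eta_j^2\rceil,\quad N_j:=(2m_j)^{n_j}.
\]
Choose $M_j\in[C_jn_j,C_jn_j+1]$ so that $L_j=p_je^{M_j}/\pi_j$ is a positive integer. Here $C_j$ does not depend on $n_j$, and is so large that
\begin{equation}\label{c1}
s_j^2N_j^3e^{s_j+n_j-M_j}\le(\eta_jp_j)^2 .
\end{equation}
As $\log\Phi(y)=o(y)$, we can then take $n_j$ so large that
\begin{equation}\label{c2}
n_j\ge n_{j-1}+s_{j-1},\quad2^{2-n_j}\le\eta_j,\quad p_j\Phi(M_j)\le\eta_j,\quad p_j\le\eta_j\kappa_{j+1},
\end{equation}
where $n_0=s_0=0$.

The sums $r_j:=\sum_{i\ge j}(\kappa_i+p_i)$ satisfy $\kappa_j\le r_j\le4\kappa_j$. Define $a_\pm\in(0,1)$ by $a_++a_-=1-r_1$ and $a_--a_+=\sum_jp_jM_j$. Then \eqref{H1} holds, $S_1\ge-1$, $\EE S_1=0$ and $\EE\Phi(|S_1|)<\infty$. Families are finite by the Borel--Cantelli lemma.

\medskip\noindent{\bf Part 2: two estimates.} The \emph{rank} of a particle is the largest rank of a birth in its ancestry, its own included. The \emph{mass} of a set of particles is the sum of $e^{-V}$ over it. The particles of generation $k$ and rank less than $j$ have mean mass $(1-r_j)^k$.

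Let $\TT_j$ be the set of particles of rank less than $j$ and generation less than $n_j$. Its mean mass is at most $1/\kappa_j$, and its mean cardinality is at most $m_j^{n_j}$. Let $\Omega_j$ be the event that no particle of $\TT_j$ has a burst of rank at least $j$ or a leap of rank at least $j+2$. Then
\[
\PP(\Omega_j^c)\le4m_j^{n_j}/N_j\le\eta_j.
\]

Let $\mathcal E_j$ be the set of children born to $\TT_j$ in leaps of rank $j$, and let $J_j$ be its mass. Then $\EE J_j\le p_j/\kappa_j$. Put
\[
\eps_j:=\delta2^{-j}\prod_{i\le j}p_i=\eta_jp_j/\kappa_j,\qquad\eps_0:=\delta,\qquad t_j:=\sum_{k<s_j}(1-r_{j+1})^k\ge1 .
\]
We claim that
\begin{align}
\EE\big[|W_{n_j}-J_j|;\,\Omega_j\big]&\le C\eps_j,\label{e1}\\
\EE\big[|J_{j+2}/p_{j+2}-t_jJ_j|;\,\Omega_j\cap\Omega_{j+1}\big]&\le Ct_j\eps_j.\label{e2}
\end{align}

We begin with a variance bound. Let $W_k^{[j]}$ be the mass of the particles of generation $k$ and rank at most $j$. We have $\mathrm{Var}\,W_1^{[j]}\le CN_j$ and $m(2)\le e$. Conditioning on successive generations gives $\EE(W_k^{[j]})^2\le CN_je^k$. Also $\EE\sum_{z\in\mathcal E_j}e^{-2V(z)}\le e^{n_j-M_j}$. Given the families of $\TT_j$, the subtrees rooted in $\mathcal E_j$ are independent. Let $U_z$ be a functional of the translated subtree at $z$, possibly depending on $|z|$, with second moment at most $Cs_j^2N_j^3e^{s_j}$. Then \eqref{c1} gives
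\begin{equation}\label{lln}
\EE\Big|\sum_{z\in\mathcal E_j}e^{-V(z)}(U_z-\EE U_z)\Big|\le C\eps_j .
\end{equation}

\emph{Proof of \eqref{e1}.} On $\Omega_j$, the particles of generation $n_j$ fall into three classes.
\begin{itemize}
\item Those of rank less than $j$ have mean mass at most $p_j^2\le\kappa_{j+1}\eps_j$.
\item Those descending from a leap of rank $j+1$ out of $\TT_j$ have mean mass at most $p_{j+1}/\kappa_j\le\eps_j$.
\item The others descend from $\mathcal E_j$. Apply \eqref{lln} with $U_z=W^{[j]}_{n_j-|z|,z}$. For $k\le n_j$ we have $\EE[W_k-W_k^{[j]}]=1-\EE W_k^{[j]}\le n_jr_{j+1}\le4\eta_j$. So their mass differs from $J_j$ in $L^1$ by at most $C\eps_j+8\eta_j\EE J_j\le C\eps_j$.
\end{itemize}

\emph{Proof of \eqref{e2}.} We have $J_{j+2}/p_{j+2}=\sum_{x\in\TT_{j+2}}e^{-V(x)}\beta_x$, where $\beta_x$ is $N_j$ if $x$ has a leap of rank $j+2$, and $0$ otherwise. The weight $\beta_x$ has mean one and is independent of the ancestry of $x$. It therefore does not change the mean mass of a class defined by ancestry. On $\Omega_j$, the particles of $\TT_j$ contribute nothing.

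On $\Omega_j$, each particle of $\TT_{j+1}\setminus\TT_j$ has rank at most $j$. It descends (weakly) either from a particle of generation $n_j$ and rank less than $j$, or from $\mathcal E_j$. The particles so described have mean mass at most
\begin{equation}\label{shell}
(p_j^2+p_j/\kappa_j)/\kappa_{j+1}\le2\eta_j/\kappa_j=\eps_{j-1}.
\end{equation}
Applied with $j+1$ in place of $j$, this bounds the mean contribution of $\TT_{j+2}\setminus\TT_{j+1}$ on $\Omega_{j+1}$ by $\eps_j$.

It remains to treat $\TT_{j+1}\setminus\TT_j$. The first kind of particle has mean mass at most $p_j^2/\kappa_{j+1}\le\eps_j$. Particles lying at least $s_j$ generations below $\mathcal E_j$ have mean mass at most
\[
\frac{p_j}{\kappa_j}\,\frac{(1-r_{j+1})^{s_j}}{r_{j+1}}\le2t_j\eps_j,
\]
because $(1-r_{j+1})^{s_j}\le e^{-1/\eta_j}\le\eta_j$ and $t_j\ge1/(2r_{j+1})$. All particles of rank at most $j$ lying fewer than $s_j$ generations below $\mathcal E_j$ belong to $\TT_{j+1}$, by \eqref{c2}. They contribute $\sum_{z\in\mathcal E_j}e^{-V(z)}U_z$, where $\EE U_z=t_j$ and $0\le U_z\le N_j\sum_{k<s_j}W^{[j]}_{k,z}$. Now \eqref{lln} gives \eqref{e2}.

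\medskip\noindent{\bf Part 3: conclusion.} Put $A_1:=p_1$, $A_2:=p_2$, $A_{j+2}:=p_{j+2}t_jA_j$ and $Y_j:=J_j/A_j$. Then $A_j\ge\prod_{i\le j}p_i$, so $\eps_j/A_j\le\delta2^{-j}$. Almost surely, $\Omega_j$ occurs for all large $j$. By \eqref{e1} and \eqref{e2}, both $Y_j$ and $W_{n_j}/A_j$ converge a.s.\ to a finite limit $Y_{\rm odd}$ along odd $j$, and to a finite limit $Y_{\rm even}$ along even $j$. Moreover, $\Omega:=\bigcap_j\Omega_j$ satisfies $\PP(\Omega^c)\le\delta$ and
\[
\EE\big[|Y_{\rm odd}-Y_1|+|Y_{\rm even}-Y_2|;\,\Omega\big]\le C\delta .
\]

The variable $Y_1$ is the mass of $\TT_1$, so $Y_1\ge1$ and $\EE Y_1\le100$. If the root has a leap of rank $2$, which has probability $1/2$, then $Y_2\ge2$. With probability at least $\frac12e^{-e-1/e}>0.02$, the root has neither such a leap nor a child of rank $0$. In that case only $\TT_2\setminus\TT_1$ contributes to $Y_2$, and by \eqref{shell} this contribution has mean at most $\delta$ on $\Omega_1$. For $\delta$ small enough we therefore have
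\begin{gather*}
\PP(Y_{\rm odd}\le\tfrac12)<0.01,\qquad\PP(Y_{\rm odd}\ge1000)<0.2,\\
\PP(Y_{\rm even}\le10^{-4})>0.01,\qquad\PP(Y_{\rm even}\ge1)>0.4 .
\end{gather*}
If $Y_{\rm even}$ had the law of $\lambda Y_{\rm odd}$ for some $\lambda>0$, the left column would give $\lambda<2\cdot10^{-4}$ and the right column $\lambda>10^{-3}$. So the two laws are not rescalings of each other. By convergence of types, $W_n/c_n$ cannot converge in law to a finite limit that is not a.s.\ zero.

Finally, \eqref{c2} gives $A_j\ge p_j^2=e^{-\kappa_jn_j}=e^{-o(n_j)}$. By Lemma \ref{L71},
\[
\varphi_{n_j+1}(t/A_j)-\varphi_{n_j}(t/A_j)\to0.
\]
Families are finite, so bounded convergence shows that the Laplace transforms of $Y_{\rm odd}$ and $Y_{\rm even}$ both solve \eqref{FP}. \qed

\end{document}
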